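# The Sum Capacity of the Gaussian Interference Channel with a Cognitive Relay in Noisy Interference

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the interference channel with a cognitive relay (IFC-CR), two source-destination pairs share one relay that knows both messages. This paper determines the sum capacity of the Gaussian IFC-CR exactly in a weak interference regime. Fix any positive cross and relay gains for which the relay cannot zero-force both cross links. If the direct gains are large enough, the sum capacity is the maximum of an explicit function of two real variables. The formula remains valid when all six gains are scaled up by a common factor, so it holds at arbitrarily high SNR. The optimal relay spends part of its power on linear cancellation. It spends the rest on a single codeword that is dirty-paper coded for both destinations at once. The converse combines a genie with an auxiliary receiver, and extends to weighted sum rates. When the relay can zero-force both cross links, the same bounds give the sum capacity up to a term that vanishes at high SNR.

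**Index Terms.** Capacity; Dirty paper coding; Interference channel with a cognitive relay; Outer bound; Weak interference.

## I. Introduction

A cognitive relay knows the interference at both destinations of an interference channel (IFC), but it has only one signal with which to act on it. Rini, Tuninetti, Devroye and Goldsmith [1] asked how this signal should be shared, and whether superposition and binning suffice to reach capacity. Their capacity results concern strong interference, where each destination decodes both messages. For weak interference they gave an outer bound but no matching scheme.

This paper answers both questions for the sum rate in a weak interference regime. The precoding power does not have to be divided between the users: each user obtains the full dirty-paper gain from the same relay signal, and no code does better.

### A. Past Work

Inner bounds for the IFC-CR were given in [2]–[4] and unified in [1]. Outer bounds appear in [1], [3], [5]. Simultaneous pre-cancellation at both destinations was observed for a deterministic model in [5]. The Gaussian channel without cross links was approximated to within 3 bits in [6]. Dytso et al. [7] solved most of the symmetric deterministic model, and obtained constant-gap results in several regimes of the symmetric Gaussian channel. To our knowledge, no exact result was available when the relay is active and both cross links are present and weak.

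Without a relay, treating interference as noise achieves the sum capacity in the "noisy interference" regime [8]–[10]. For fixed gains, that regime ends at a finite SNR. Its converse uses the fact that the interference caused by a user depends only on that user's message, which fails for the IFC-CR.

Our rate formula builds on Costa's dirty paper coding [11]. Each of its two terms has the form found by Somekh-Baruch, Shamai and Verdú [12] for one receiver with an i.i.d. Gaussian state and one informed encoder. Their converse does not apply here, because each "state" is a codeword that the other user may design. We borrow the genie method from [8]–[10], the idea of auxiliary receivers from Gohari and Nair [13], and a tangency argument from [14].

### B. Paper Main Contributions

1. **Outer bound.** A single-letter bound on weighted sum rates that accounts for arbitrary joint encoding at the relay (Thm. III.1).
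2. **Inner bound.** An evaluation of the common-binning part of the region in [1], showing that one codeword gives both users their dirty-paper rates (Thm. IV.1).
3. **Capacity.**
   - a) Exact weighted sum capacity under explicit inequalities (Thm. V.1).
   - b) For all positive cross and relay gains off one boundary surface, and large enough direct gains, either the exact sum capacity at every SNR scaling or its high-SNR expansion up to $o(1)$ (Thm. V.2).
   - c) A closed-form sufficient condition for the symmetric channel (Cor. V.3).

### C. Paper Organization

Section II defines the model. Sections III and IV state the outer and inner bounds, and Section V matches them. Section VI gives a numerical example and Section VII concludes. The longer proofs are in the appendices.

## II. Channel Model

Throughout, $i\in\{1,2\}$ and $j=3-i$. Logarithms are natural. In the standard form of [1], the outputs are

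$$Y_i=h_{ii}X_i+h_{ij}X_j+h_{ic}X_c+Z_i,\qquad Z_i\sim\mathcal{CN}(0,1),$$

and each input has average power at most one. The messages $W_1,W_2$ are independent and uniform. Source $i$ sends $X_i^n(W_i)$, the relay sends $X_c^n(W_1,W_2)$, and destination $i$ must decode $W_i$ with vanishing average error probability. The sum capacity is $C_\Sigma$.

**We assume that all six gains are real and positive.** For the direct and relay gains, this fixes only a phase convention. For $h_{12},h_{21}$ it is a restriction.

An *operating point* is a vector $\beta\in\mathbb R^2$ with $Q:=1-\beta_1^2-\beta_2^2\ge0$. For any code, put $T:=X_c-\beta_1X_1-\beta_2X_2$. Then

$$Y_i=g_iX_i+a_iX_j+b_iT+Z_i,$$

where

$$g_i=h_{ii}+h_{ic}\beta_i,\qquad a_i=h_{ij}+h_{ic}\beta_j,\qquad b_i=h_{ic}.$$

Define

$$e_i=1+b_i^2Q,\qquad d_i=a_i^2+e_i,\qquad v_i=g_i^2+d_i,$$

$$F_i(\beta)=\log\Big(1+\frac{g_i^2}{d_i}\Big)+\log e_i=\log\frac{v_ie_i}{d_i}.\tag{1}$$

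Expanding the squares gives

$$v_i=1+h_{ii}^2+h_{ij}^2+h_{ic}^2+2h_{ic}(h_{ii}\beta_i+h_{ij}\beta_j).\tag{2}$$

The *nominal law* $\phi$ makes $X_1,X_2\sim\mathcal{CN}(0,1)$ and $T\sim\mathcal{CN}(0,Q)$ independent of each other and of all noises.

An operating point is *positive* if $g_1,g_2,a_1,a_2>0$. It is *stationary* for a smooth function $\Phi(\beta)$ if $\nabla\Phi=2\theta\beta$ for some $\theta\ge0$ with $\theta Q=0$. Every maximizer of $\Phi$ on the unit disk is stationary.

## III. Outer Bounds

### A. The "noisy interference" outer bound

At a positive operating point, let

$$\xi_i=\frac{a_ib_jd_j}{b_ie_jg_j},\qquad \sigma_i=\frac{\xi_je_j}{a_j^2}.$$

**Theorem III.1 ("Noisy interference" outer bound).** *Let $\mu_1,\mu_2>0$. Let $\beta$ be positive and stationary for $\mu_1F_1+\mu_2F_2$. Suppose that, for $i=1,2$,*

$$\xi_i<1,\qquad 1+\frac{d_i^2}{e_ig_i^2(1-\xi_i)}<\min\Big\{1,\frac{\mu_i}{\mu_j}\Big\}(1+\sigma_i).\tag{3}$$

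*Then every achievable rate pair satisfies*

$$\mu_1R_1+\mu_2R_2\le\mu_1F_1(\beta)+\mu_2F_2(\beta).$$

*Proof.* See Appendix A. ∎

For $\mu_1=\mu_2$, condition (3) reads $\xi_i+d_i^2/(e_ig_i^2\sigma_i)<1$ for $i=1,2$. This is

$$\frac{a_1d_2}{g_2}+\frac{a_2d_1}{g_1}<\min\Big\{\frac{b_1e_2}{b_2},\frac{b_2e_1}{b_1}\Big\}.\tag{4}$$

*Remark III.2.* As $b_1=b_2\to0$, condition (4) becomes the noisy interference condition of [8]–[10]. With a relay and $Q>0$, both sides of (4) grow linearly in the SNR. This is why the condition can hold at arbitrarily high SNR.

### B. Combination with the Sato-type bound

Take $Z_1,Z_2$ independent, and let

$$S_i(\beta)=\log v_i+\log\mathrm{Var}_\phi(Y_j\mid Y_i,X_i).$$

This is a Gaussian evaluation of the Sato-type bound of [1], [5].

**Corollary III.3.** *Suppose that $\beta$ maximizes $\min\{F_1+F_2,S_1,S_2\}$, is positive, has $Q>0$, and satisfies (4). Then $C_\Sigma$ is at most this maximum.*

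*Proof.* See Appendix B. ∎

## IV. Inner Bound

The relay uses one auxiliary codeword,

$$U=T+c_1X_2+c_2X_1,\qquad c_i=\frac{a_ib_iQ}{e_i}.\tag{5}$$

Given $X_i$, this is Costa's auxiliary variable for destination $i$, up to a scale factor and a known shift. The term added for the other destination depends only on $X_i$, so it does no harm. For $Q>0$, let $I_i=I(X_i;Y_i,U)$ under $\phi$.

**Theorem IV.1 (Simultaneous dirty paper coding).**

a) *The pair $(F_1,F_2)$ is achievable if $Q=0$, or if*

$$\Big(g_iy_j+\frac{b_id_i}{e_i}\Big)^2\le v_i(y_1^2+y_2^2),\quad i=1,2,\qquad\text{where } y_i=\frac{a_ib_i}{e_i}.\tag{6}$$

b) *For every operating point with $Q>0$,*

$$C_\Sigma\ge\min\{F_1+F_2,\ F_1+I_2,\ I_1+F_2\}.$$

*Proof.* The scheme is the special case of [1, Thm. IV.1] that uses only $(X_1,X_2,U_{0\rm cb})$, with $U_{0\rm cb}=U$. Appendix C gives a direct proof. ∎

## V. Capacity in "Noisy Interference"

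**Theorem V.1 (Exact weighted sum capacity).** *Let $\mu_1,\mu_2>0$. Let $\beta$ be positive and stationary for $\mu_1F_1+\mu_2F_2$. Suppose that (3) holds, and that either $Q=0$ or (6) holds. Then $(F_1(\beta),F_2(\beta))$ maximizes $\mu_1R_1+\mu_2R_2$ over the capacity region. In particular, for $\mu_1=\mu_2$,*

$$C_\Sigma=F_1(\beta)+F_2(\beta).$$

*Proof.* Combine Thm. III.1 and Thm. IV.1(a). ∎

The next theorem shows how widely these conditions hold. Let

$$\Delta=(h_{12}/h_{1c})^2+(h_{21}/h_{2c})^2.$$

Some operating point has $a_1=a_2=0$ if and only if $\Delta\le1$. Also let

$$f_i(\beta)=\log\frac{(g_i^2+a_i^2+b_i^2Q)\,b_i^2Q}{a_i^2+b_i^2Q},\qquad\delta_j=h_{jj}-\frac{h_{ij}h_{jc}}{h_{ic}},$$

$$\Phi_\infty=\min\{f_1+f_2,\ f_1+\log\delta_2^2,\ f_2+\log\delta_1^2\}.$$

**Theorem V.2 (Sum capacity for strong direct links).** *Fix positive $h_{12},h_{21},h_{1c},h_{2c}$ with $\Delta\ne1$. There is a finite $g^*$ such that the following holds for all $h_{11},h_{22}\ge g^*$. Multiply all six gains by $\sqrt P$.*

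a) *If $\Delta>1$, then for every $P\ge1$,*

$$C_\Sigma=\max_{\beta_1^2+\beta_2^2\le1}\big[F_1(\beta)+F_2(\beta)\big],$$

*with $F_i$ computed from the scaled gains.*

b) *If $\Delta<1$, then as $P\to\infty$,*

$$C_\Sigma=2\log P+\max_{\beta_1^2+\beta_2^2<1}\Phi_\infty(\beta)+o(1),$$

*with $\Phi_\infty$ computed from the unscaled gains.*

*Proof.* See Appendix D. ∎

**Corollary V.3 (The symmetric channel).** *Let $h_{11}=h_{22}=g_0$, $h_{12}=h_{21}=h$, $h_{1c}=h_{2c}=b$, and put $w=1+b^2$. If*

$$h^2\ge w\qquad\text{and}\qquad g_0\ge3h\Big(1+\frac{h^2}{w}\Big),\tag{7}$$

*then*

$$C_\Sigma=2\max_{|u|\le b/\sqrt2}\ \log\frac{\big(g_0^2+h^2+w+2(g_0+h)u\big)(w-2u^2)}{h^2+w+2hu-u^2}.\tag{8}$$

*Proof.* See Appendix E. ∎

*Remark V.4.* Each user achieves $\log v_i-\log(1+a_i^2/e_i)$, so $a_i^2/e_i$ acts as an effective interference-to-noise ratio. Appendix E shows that under (7) it lies between $h^2/w-1/2$ and $h^2/w$. The relay therefore divides the interference at *both* destinations by at least $1+b^2$.

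## VI. Numerical Evaluation

Take $g_0=100$, $h=10$ and $b=7$, so that the SNR is 40 dB and the interference-to-noise ratio is 20 dB. Condition (7) holds. The maximum in (8) is at $u\approx-2.20$, where $Q\approx0.80$. The relay thus spends about 20% of its power on linear cancellation and 80% on simultaneous precoding.

| Strategy | Sum rate (bits) |
|---|---|
| Silent relay, interference treated as noise | 13.29 |
| All relay power used for symmetric linear cancellation | 16.83 |
| Sum capacity (8) | 23.82 |

## VII. Conclusion and Future Work

In the regime of Thm. V.1, the binning scheme of [1] is exactly optimal, and one relay signal serves as a dirty-paper code for two destinations at no loss to either.

The results do not give the entire capacity region. They also leave open the exact finite-SNR sum capacity when the relay can zero-force both cross links, and the case of negative or complex cross gains. The converse uses positivity when it constructs the auxiliary receiver.

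## Appendix A: Proof of Theorem III.1

Fix a sequence of reliable codes. Subtracting the mean of $X_i^n$ does not increase its average power and can be undone at the destinations. We may therefore assume that the source codewords have zero mean. All signals below are length-$n$ vectors.

### 1) Auxiliary outputs

Define the constants

$$k_i=\frac{d_i}{e_ig_i},\qquad \ell_i=\frac{k_jb_j}{b_i},\qquad\gamma_i=\min\Big\{1,\frac{\mu_i}{\mu_j}\Big\}(1+\sigma_i)-1,\qquad\nu_i=\frac{\gamma_i}{k_i^2}-e_i.$$

Then $\xi_i=a_i\ell_i$ and $\sigma_j=\ell_ie_i/a_i$. Condition (3) says that $\xi_i<1$ and $\nu_i>e_i\xi_i/(1-\xi_i)$.

Let $(N_i,M_i)$ be i.i.d. zero-mean proper Gaussian pairs, independent of everything else, with covariance

$$\begin{pmatrix}\nu_i&-\ell_ie_i\\-\ell_ie_i&\ell_ie_i(1-\xi_i)/a_i\end{pmatrix}.$$

By (3), this matrix is positive definite. Put

$$E_i=b_iT+Z_i,\qquad A_i=a_iX_j+E_i,\qquad B_i=k_i(E_i+N_i),\qquad D_i=\ell_iE_i+M_i,$$

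$$G_i=X_i+B_i,\qquad K_j=X_j+D_i.$$

Thus $Y_i=g_iX_i+A_i$. The output $G_i$ is a genie signal for destination $i$, and $K_j$ is an auxiliary receiver.

Under $\phi$, the variances of $G_i$ and $K_i$ are $1+\gamma_i$ and $1+\sigma_i$. Given both messages, $G_i$ and $K_i$ are white Gaussian with the same mean $X_i+k_ib_iT$. Their conditional variances differ by $\sigma_i-\gamma_i\ge0$. Hence, *for every code*, $K_i$ has the law of $G_i$ plus independent Gaussian noise of variance $\sigma_i-\gamma_i$.

### 2) An entropy inequality

By Fano's inequality,

$$nR_i-o(n)\le I(W_i;Y_i,G_i)=h(G_i)+h(Y_i|G_i)-h(A_i,B_i|W_i).$$

The chain rule and conditioning give

$$h(A_i,B_i|W_i)\ge h(K_j|W_i)+h(A_i,B_i|K_j,W_1,W_2)-h(K_j|A_i,B_i).$$

The messages are independent, so $I(W_i;K_j)\le I(W_i;K_j|W_j)$. Therefore

$$h(K_j|W_i)\ge h(K_j)-h(K_j|X_j)+h(K_j|W_1,W_2).$$

Combining the three displays yields

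$$nR_i-o(n)\le h(G_i)-h(K_j)+h(Y_i|G_i)+h(K_j|A_i,B_i)+h(K_j|X_j)-H_i,\tag{9}$$

where

$$H_i=h(A_i,B_i,K_j|W_1,W_2)=h(Z_i)+h(k_iN_i,M_i).$$

### 3) Gaussian bounds

Write $h_\phi(V|V')=\mathbb E[-\log\phi^n(V|V')]$. The density is the nominal one, but the expectation is taken under the code. Always $h(V|V')\le h_\phi(V|V')$.

The Gaussian logarithmic Sobolev inequality [15] has the following standard consequence in every dimension. If $K$ is $G$ plus independent white Gaussian noise of variance $s'-s\geq 0$, then

$$D\big(K\,\|\,\mathcal{CN}(0,s'I)\big)\le\frac{s}{s'}\,D\big(G\,\|\,\mathcal{CN}(0,sI)\big).$$

By the choice of $\gamma_i$,

$$\mu_j(1+\gamma_i)\le\mu_i(1+\sigma_i).\tag{10}$$

Since $h_\phi-h$ is the divergence from $\phi$, it follows that

$$\mu_ih(G_i)-\mu_jh(K_i)\le\mu_ih_\phi(G_i)-\mu_jh_\phi(K_i).$$

Now multiply (9) by $\mu_i$ and sum over $i$. This gives $n\sum_i\mu_iR_i-o(n)\le\sum_i\mu_i\Lambda_i$, where

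$$\Lambda_i=h_\phi(G_i)-h_\phi(K_j)+h_\phi(Y_i|G_i)+h_\phi(K_j|A_i,B_i)+h_\phi(K_j|X_j)-H_i.\tag{11}$$

### 4) Two cancellations

We now use identities between nominal densities. They hold pointwise, so they apply to arbitrary inputs.

First, under $\phi$ the regression coefficient of $B_i$ on $A_i$ is $k_ie_i/d_i=1/g_i$. The residual $B_i-A_i/g_i=G_i-Y_i/g_i$ is independent of $(X_i,A_i)$, and hence of $Y_i$. So $\phi(G_i|Y_i)=\phi(B_i|A_i)$, and

$$h_\phi(G_i)+h_\phi(Y_i|G_i)=h_\phi(Y_i)+h_\phi(B_i|A_i).\tag{12}$$

Second, under $\phi$,

$$\mathrm{Var}(D_i)=\sigma_j,\qquad\mathrm{Cov}(E_i,D_i)=a_i\sigma_j,\qquad\mathrm{Cov}(B_i,D_i)=0.$$

Hence $A_i-a_iK_j=E_i-a_iD_i$ and $B_i$ are jointly independent of $(X_j,D_i)$. Thus $X_j\to K_j\to(A_i,B_i)$ is a Markov chain under $\phi$. Bayes' rule gives

$$\begin{aligned}
&h_\phi(K_j|A_i,B_i)-h_\phi(K_j)+h_\phi(K_j|X_j)\\
&\quad=h_\phi(A_i,B_i,K_j|X_j)-h_\phi(A_i,B_i)\\
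&\quad=h_\phi(E_i,B_i,D_i)-h_\phi(A_i,B_i)\\
&\quad=h_\phi(E_i)+h(k_iN_i,M_i)-h_\phi(A_i,B_i).
\end{aligned}\tag{13}$$

The last step uses $(B_i,D_i)-(k_i,\ell_i)E_i=(k_iN_i,M_i)$, which has the same law under the code and under $\phi$.

Substituting (12) and (13) into (11) leaves

$$\Lambda_i=h_\phi(Y_i)-h_\phi(A_i)+h_\phi(E_i)-h(Z_i).$$

Consequently, in the limit of large $n$,

$$\sum_i\mu_iR_i\le\sum_i\mu_iF_i(\beta)+\overline{\mathbb E}\,\mathcal Q-\mathbb E_\phi\mathcal Q+o(1).\tag{14}$$

Here $\overline{\mathbb E}$ averages over the code and the $n$ channel uses, and

$$\mathcal Q(x_1,x_2,t)=\sum_i\mu_i\Big[\frac{|g_ix_i+a_ix_j+b_it|^2}{v_i}-\frac{|a_ix_j+b_it|^2}{d_i}+\frac{|b_it|^2}{e_i}\Big].$$

*The form $\mathcal Q$ is positive semidefinite.* To see this, compute it from (11) instead. Each conditional cross-entropy there contributes a nonnegative multiple of a squared modulus. The unconditional ones contribute

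$$\sum_i\Big(\frac{\mu_i}{1+\gamma_i}-\frac{\mu_j}{1+\sigma_i}\Big)|x_i+k_ib_it|^2,$$

which is nonnegative by (10).

### 5) Optimization over the code

Write a Hermitian form with real coefficients as

$$\mathcal Q=\pi_1|x_1|^2+\pi_2|x_2|^2+\kappa|t|^2+2\,\mathrm{Re}\,(\psi_1x_1t^*+\psi_2x_2t^*+\zeta x_1x_2^*).$$

Call it *tangent* to $\Phi$ at $\beta$ if $\partial\Phi/\partial\beta_i=2(\psi_i-\kappa\beta_i)$ for $i=1,2$.

Treating $Q$ as a free variable in (1), we have

$$\frac{\partial F_i}{\partial\beta_i}=\frac{2g_ib_i}{v_i},\qquad\frac{\partial F_i}{\partial\beta_j}=2a_ib_i\Big(\frac1{v_i}-\frac1{d_i}\Big),\qquad\frac{\partial F_i}{\partial Q}=b_i^2\Big(\frac1{v_i}-\frac1{d_i}+\frac1{e_i}\Big).$$

Since $Q=1-\beta_1^2-\beta_2^2$, the form in (14) is tangent to $\mu_1F_1+\mu_2F_2$.

**Lemma A.1.** *Let $\mathcal Q$ be positive semidefinite and tangent to $\Phi$ at a stationary point $\beta$. Then $\overline{\mathbb E}\,\mathcal Q\le\mathbb E_\phi\mathcal Q$ for every code with zero-mean source codewords.*

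*Proof.* Stationarity gives $\psi_i=\lambda\beta_i$, where $\lambda=\kappa+\theta\ge0$ and $\theta Q=0$. With $x_c=t+\beta_1x_1+\beta_2x_2$, we can then write

$$\mathcal Q=\lambda|x_c|^2-\theta|t|^2+\sum_i(\pi_i-\lambda\beta_i^2)|x_i|^2+2\zeta'\,\mathrm{Re}\,x_1x_2^*$$

for a constant $\zeta'$. Evaluating at $x_i=1$, $x_j=x_c=0$ shows that $\pi_i-\lambda\beta_i^2\ge\theta\beta_i^2\ge0$.

The last term has zero mean because the sources are independent. The power constraints now give

$$\overline{\mathbb E}\,\mathcal Q\le\lambda+\sum_i(\pi_i-\lambda\beta_i^2).$$

The right side equals $\mathbb E_\phi\mathcal Q$, since $\theta Q=0$. ∎

Lemma A.1 and (14) prove the theorem. ∎

## Appendix B: Proof of Corollary III.3

Capacity does not depend on the correlation of $Z_1$ and $Z_2$, so take them independent. Fano's inequality gives

$$\begin{aligned}
n(R_1+R_2)-o(n)&\le I(W_i;Y_i)+I(W_j;Y_i,Y_j|W_i)\\
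&\le h_\phi(Y_i)+h_\phi(Y_j|Y_i,X_i)-h(Z_1,Z_2).
\end{aligned}$$

Let $\rho$ attain the minimum in

$$V:=\mathrm{Var}_\phi(Y_j|Y_i,X_i)=\min_{\rho}\big[(g_j-\rho a_i)^2+(b_j-\rho b_i)^2Q+1+\rho^2\big].$$

The bound then has the form (14), with $S_i$ in place of $\sum_i\mu_iF_i$ and with

$$\mathcal Q_i=\frac{|g_ix_i+a_ix_j+b_it|^2}{v_i}+\frac{|(g_j-\rho a_i)x_j+(b_j-\rho b_i)t|^2}{V}.$$

This form is positive semidefinite. It is tangent to $S_i$, because the derivatives of $V$ can be computed with $\rho$ held fixed.

By (4), the bound (14) also holds for $F_1+F_2$; its derivation did not use stationarity.

At an interior maximizer of the minimum of three smooth functions, some convex combination of the functions attaining the minimum has zero gradient. Take that combination of the three bounds and apply Lemma A.1. ∎

## Appendix C: Proof of Theorem IV.1

If $Q=0$, use Gaussian codebooks, send $X_c=\beta_1X_1+\beta_2X_2$, and treat interference as noise. Assume from now on that $Q>0$. Mutual informations are computed under $\phi$, and $\iota$ denotes the corresponding $n$-letter information density.

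**Codebooks.** Source $i$ has an i.i.d. Gaussian codebook of rate $R_{ip}$. A further message $w_0$ of rate $R_0$, split off from $W_1$, is sent only by the relay. Choose $I(U;X_1,X_2)<\tau<R'$. Draw independent words $U(w_0,m)$, $m\le e^{nR'}$, from the nominal marginal of $U$.

**Encoding.** The relay scans $m=1,2,\dots$ and accepts $U(w_0,m)$ with probability

$$\min\{1,\exp(\iota(U;X_1,X_2)-n\tau)\}.$$

Using the first accepted word, it sends $X_c=U+(\beta_1-c_2)X_1+(\beta_2-c_1)X_2$.

By the law of large numbers, some word is accepted with probability tending to one. The selected triple $(X_1,X_2,U)$ is then within $o(1)$ of $\phi^n$ in total variation. Each trial succeeds with probability at most $e^{-n\tau}$. So, given the selection and the outputs, every other word has density at most twice the nominal one for large $n$. The power constraints are met by scaling the inputs by $1-\epsilon$ and replacing violating words by zero.

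**Decoding.** Destination $i$ looks for words $X_i,U$ for which each of

$$\iota(X_i,U;Y_i)+\iota(X_i;U),\qquad\iota(X_i;U,Y_i),\qquad\iota(U;X_i,Y_i)$$

exceeds its nominal mean minus $n\epsilon$. The transmitted pair passes with high probability.

The three tests respectively control candidates in which both words, only $X_i$, or only $U$ is wrong. By a change of measure, such a candidate passes with probability at most $2e^{-\text{threshold}}$. The union bound shows that decoding succeeds if

$$\begin{aligned}
R_{ip}+R_0&<I(X_i;Y_i)+I(U;Y_i|X_i)-I(U;X_j|X_i),\\
R_{ip}&<I_i,\\
R_0&<I(U;Y_i|X_i)-I(U;X_j|X_i).
\end{aligned}$$

By (5) and Costa's identity [11], $I(U;Y_i|X_i)-I(U;X_j|X_i)=\log e_i$. Taking closures, the constraints are

$$R_{ip}+R_0\le F_i,\qquad R_{ip}\le I_i,\qquad R_0\le\log e_i.$$

**Evaluation.** The chain rule gives

$$F_i-I_i=I(U;Y_i)-I(U;X_1,X_2)\le I(U;Y_i|X_1,X_2)=\log e_i.\tag{15}$$

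For part (a), (15) shows that $F_i\le I_i$ if and only if $\mathrm{Cov}(U,Y_i)^2/v_i\le c_1^2+c_2^2$. We have $c_i=Qy_i$ and $\mathrm{Cov}(U,Y_i)=Q(g_iy_j+b_id_i/e_i)$, so this condition is (6). Take $R_0=0$.

For part (b), take

$$R_0=\max\{0,\min_i(F_i-I_i)\},\qquad R_{ip}=\min\{F_i-R_0,I_i\}.$$

These rates are feasible by (15), and their sum is the stated minimum. ∎

## Appendix D: Proof of Theorem V.2

Keep the gains fixed and let the noise variance be $N=1/P$. Then $e_i=N+b_i^2Q$, and the leading $1$ in (2) becomes $N$. Conditions (4) and (6) keep their form by homogeneity. Moreover,

$$F_1+F_2=2\log P+\log(v_1v_2)-J,\qquad J=\sum_i\log\Big(1+\frac{a_i^2}{e_i}\Big).$$

As $h_{11},h_{22}\to\infty$, we have $v_i/h_{ii}^2\to1$ uniformly in $\beta$ and $N\in[0,1]$. At $\beta=0$, the value of $J$ is bounded uniformly in $N$.

We use one observation in both parts.

> **(∗)** Suppose $e_1,e_2>0$ and $a_i\le0$. Then $\beta_j<0$, so increasing $\beta_j$ increases $Q$ at a positive rate. In this direction both ratios $a_1^2/e_1$ and $a_2^2/e_2$ have nonpositive derivative. At least one derivative is negative unless $a_1=a_2=0$. By (2), both $v_1$ and $v_2$ have positive derivative.

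**Part (a).** By Thm. V.1, it suffices to show that for large $h_{11},h_{22}$ every maximizer of $F_1+F_2$ is positive and satisfies (4) and (6), for all $N\in(0,1]$.

Suppose not. Take a sequence of violating maximizers along which $h_{11},h_{22}\to\infty$ and $(\beta,N)$ converges. Comparison with $\beta=0$ shows that $J$ stays bounded along it.

If some $e_i$ tends to zero, then $N$ and $Q$ tend to zero, so both $e_1$ and $e_2$ do. Boundedness of $J$ then forces $a_1,a_2\to0$, contradicting $\Delta>1$.

Hence $e_1,e_2>0$ in the limit, and the limit point minimizes $J$. Since $a_1=a_2=0$ is impossible, (∗) shows that $a_1,a_2>0$ there.

Now $g_1,g_2\to\infty$, while $a_i,e_i,d_i$ have positive finite limits. The left side of (4) tends to zero, and its right side has a positive limit. After division by $g_i^2$, the two sides of (6) tend to $y_j^2$ and $y_1^2+y_2^2$, and the second is strictly larger. So both conditions hold eventually, a contradiction.

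**Part (b).** Since $\Delta\ne1$, the pair $(a_1,a_2)$ is bounded away from zero on the unit circle. Thus $J\to\infty$ whenever $Q,N\to0$. In particular, $\Phi_\infty$ attains its maximum in the open disk.

For large direct gains,

$$\Phi_\infty(0)\ge\log(h_{11}^2h_{22}^2)-O(1),\qquad\Phi_\infty\le\log(h_{11}^2h_{22}^2)+O(1)-J,$$

where $J$ is evaluated at $N=0$. So every maximizer of $\Phi_\infty$ has $Q\ge Q_0>0$, with $Q_0$ independent of the direct gains.

Every maximizer also has $a_1,a_2>0$. Otherwise (∗) would strictly increase both $f_1$ and $f_2$. Hence, for $g^*$ large enough, every maximizer is positive and satisfies (4) with $N=0$. Fix such direct gains, with $\delta_1,\delta_2>0$.

As $P\to\infty$, uniformly on compact subsets of the open disk,

$$F_i-\log P\to f_i,\qquad S_i-2\log P\to f_i+\log\delta_j^2.$$

The second limit follows from

$$\mathrm{Var}_\phi(Y_j|Y_i,X_i)\to\frac{Q(g_jb_i-b_ja_i)^2}{a_i^2+b_i^2Q}=\frac{\delta_j^2\,b_i^2Q}{a_i^2+b_i^2Q}.$$

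The maximizers of $\min\{F_1+F_2,S_1,S_2\}$ stay away from the unit circle, because $J\to\infty$ there. They therefore accumulate only at maximizers of $\Phi_\infty$. Cor. III.3 applies for large $P$ and gives the upper bound.

For the lower bound, use Thm. IV.1(b) at a maximizer of $\Phi_\infty$. We have

$$Y_j-b_jU=(g_j-b_jc_i)X_j+\frac{Na_j}{e_j}X_i+Z_j,$$

and $c_i\to a_i/b_i$ as $N\to0$. Thus

$$I_j\ge I(X_j;Y_j-b_jU)=\log(P\delta_j^2)+o(1),$$

which matches the upper bound. ∎

## Appendix E: Proof of Corollary V.3

Put $\beta_1=\beta_2=u/b$ and drop the user index. Then

$$g=g_0+u,\qquad a=h+u,\qquad e=w-2u^2,\qquad d=h^2+w+2hu-u^2.$$

Expression (8) is $2\max_uF(u)$. By symmetry, a maximizer $u^*$ gives a stationary point of $F_1+F_2$ on the disk.

Let $r=1+h^2/w$. By (7), $r\ge2$ and $g_0\ge3hr\ge6h$. Also $a>0$ throughout, because $b<h$. Differentiation gives

$$\frac{F'(u)}2=\frac{g_0+h}{v}-\frac{a(w+2hu)}{de}.$$

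For $u\le-w/(2h)$, this is positive. For $u\ge0$, we have $a\ge h$, $e\le w$ and $d\le(h^2+w)(w+2hu)/w$. The second term is then at least $h/(h^2+w)\ge1/(2h)$, while the first is at most $(g_0+h)/g_0^2\le7/(36h)$. So $F'<0$ for $u\geq 0$, and

$$-\frac{w}{2h}<u^*<0.$$

On this interval, $a^2/e$ has derivative $2a(w+2hu)/e^2>0$. Evaluating at the endpoints gives

$$\frac12\le\frac{h^2}{w}-\frac12\le\frac{a^2}{e}\le\frac{h^2}{w}.$$

At $u^*$ it follows that

$$a<h,\qquad\frac de\le r,\qquad\frac ea\le\sqrt{2e}\le\sqrt2\,h,\qquad g\ge3hr-\frac h2.$$

In particular, $g>2hr$ and $g\ge5.5h$.

Condition (4) is $2ad/e<g$, which holds because $2ad/e<2hr$.

Condition (6) is $(ga+d)^2\le2a^2(g^2+d)$, or equivalently

$$\frac{e^2}{a^2}-a^2+2g\Big(a+\frac ea\Big)\le g^2.$$

The left side is at most $2h^2+2(1+\sqrt2)gh$, which is less than $g^2$ when $g\ge5.5h$. Thm. V.1 now gives (8). ∎
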